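\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}

\title{Rapid mixing of the switch walk on Hamilton cycles of Dirac graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $c\geq 1$ and let $G$ be a graph or digraph on $n$ vertices with minimum degree at least $n/2-c$. We prove that the walk on the Hamilton cycles of $G$ which exchanges $O(c)$ edges per step mixes in time $n^{O(c)}$, and that the number of Hamilton cycles can be approximated to relative error $\eps$ in randomized time $n^{O(c)}\operatorname{poly}(1/\eps)$. The case of minimum degree $n/2$ answers two questions of Dyer, Frieze, and Jerrum [SIAM J.\ Comput., 1998]. Their approximation scheme requires minimum degree $(1/2+\delta)n$ for a fixed $\delta>0$, and rapid mixing was open even under that assumption.

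The proof builds a flow on cycle covers using short augmenting paths, and transfers it to Hamilton cycles by merging cycles at random. The main new step is a coupling under which nearby cycle covers stay nearby, however many merges they need.
\end{abstract}

\maketitle

\section{Introduction}

A graph on $n\geq 3$ vertices is a \emph{Dirac graph} if its minimum degree is at least $n/2$. Every such graph has a Hamilton cycle \cite{Dirac}, whereas for any fixed $\delta>0$, Hamiltonicity is NP-complete on graphs of minimum degree at least $(1/2-\delta)n$ \cite{DHK}. It is natural to ask whether counting and sampling Hamilton cycles become tractable at the same point as finding one.

Dyer, Frieze, and Jerrum \cite{DFJ} gave a fully polynomial-time randomized approximation scheme (FPRAS) for the number of Hamilton cycles in graphs of minimum degree at least $(1/2+\delta)n$, where exact counting is still \#P-complete. Their algorithm samples $2$-factors and keeps those which are connected, and the exponent in their running time grows without bound as $\delta\to0$. They posed two questions. Is there an FPRAS for all Dirac graphs? Is there a rapidly mixing random walk on the Hamilton cycles themselves, possibly together with some ``near-Hamilton cycles''? The first question is highlighted in the ICM survey of K\"uhn and Osthus \cite{KO}. For the second, Kleer, Patel, and Stroh \cite{KPS} proposed the following chain on the Hamilton cycles of $G=(V,E)$, viewed as sets of edges. We call it the \emph{$k$-switch walk}.
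\begin{enumerate}
\item Let $x$ be the current Hamilton cycle. With probability $1/2$, stay at $x$.
\item Otherwise, pick $\ell\in\{1,\dots,k\}$ uniformly, and then a uniformly random set $F\subseteq E$ of $2\ell$ edges (staying at $x$ if $2\ell>|E|$).
\item Move to the symmetric difference $x\oplus F$ if it is a Hamilton cycle, and stay at $x$ if it is not.
\end{enumerate}
The transition matrix is symmetric, so the uniform distribution is stationary.

We answer both questions affirmatively. Our results extend below the Dirac threshold, and to digraphs. Digraphs have no loops but may have cycles of length two, and the minimum degree of a digraph means the smallest of all its in-degrees and out-degrees.

\begin{theorem}\label{thm:mixing}
There is an absolute constant $K$ for which the following holds. Let $c\geq1$ be an integer, and let $G$ be a Hamiltonian graph or digraph on $n\geq3$ vertices with minimum degree at least $n/2-c$. For all $k\geq Kc$ and $\eps\in(0,1/2)$, the $k$-switch walk on the Hamilton cycles of $G$ has $\eps$-mixing time at most $n^{O(k)}\log(1/\eps)$. If $G$ is undirected and has minimum degree at least $n/2+7$, the same bound holds for all $k\geq10$.
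\end{theorem}

\begin{theorem}\label{thm:counting}
There is a randomized algorithm which, given $\eps\in(0,1)$, an integer $c\geq 1$, and a graph or digraph on $n$ vertices with minimum degree at least $n/2-c$, runs in time $n^{O(c)}\operatorname{poly}(1/\eps)$ and, with probability at least $3/4$, outputs the number of Hamilton cycles to within a factor $1\pm\eps$. In particular, there is an FPRAS for the number of Hamilton cycles in Dirac graphs.
\end{theorem}

\begin{remark}
The switch size in Theorem~\ref{thm:mixing} is optimal up to the value of $K$: for each $k\geq4$, there are graphs of minimum degree at least $(n-3k-4)/2$ on which the $k$-switch walk is reducible \cite{KPS}. The absolute constants in our exponents are very large. We do not know whether the running time in Theorem~\ref{thm:counting} can be improved to $2^{O(c)}\operatorname{poly}(n/\eps)$.
\end{remark}

Our approach resembles an idea used by Jain and Mizgerd \cite{JM} for the down-up walk on matchings of a fixed size. When the natural path between two states would violate the global constraint, they use a short augmenting path to pass from the bad configuration to a nearby good one; since the repair is short, it costs only a polynomial factor in congestion. Here the global constraint is that there be a single cycle, and the short augmenting paths come from the degree condition. The difficulty is that the number of repairs is no longer bounded, so we cannot pay a polynomial factor for each. We show that if the repairs are randomized and suitably coupled, then a repair made while $s$ short cycles remain costs a factor of only $O((\log n)/s)$. The product of these factors is polynomial.

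\subsection{Related work}
The closest work on mixing is that of Kleer, Patel, and Stroh \cite{KPS}. They proved that the $10$-switch walk is irreducible at minimum degree $n/2+7$, and obtained rapid mixing for dense monotone graphs. The case of the complete graph is implicit in \cite{FGMS}. Without the connectivity constraint, switch walks are known to mix rapidly just above the Dirac threshold, both for $2$-factors \cite{KPS} and for perfect matchings \cite{KL}. Our inequality \eqref{eq:covers} for cycle covers is a variant of these results, and uses the canonical paths of Jerrum and Sinclair \cite{JS}. Transferring a flow from a larger state space to a smaller one is also the approach of \cite{FGMS,AK,KPS}.

On the counting side, the entropy formula of Cuckler and Kahn \cite{CK1,CK2} gives the number of Hamilton cycles of a Dirac graph up to a factor $e^{o(n)}$. For undirected graphs of minimum degree $n/2-c$, the existence of a Hamilton cycle can be decided in time $2^{O(c)}\operatorname{poly}(n)$, by work of Jansen, Kozma, and Nederlof \cite{JKN} improving on H\"aggkvist. Approximation schemes for perfect matchings, in bipartite graphs \cite{JSV} and recently in general graphs \cite{OpenAI,LM}, allow one to count cycle covers and $2$-factors, but do not control the proportion which are connected. Our lower bound on this proportion develops the weighted switching argument of \cite{DFJ}. The division into extremal and non-extremal graphs is standard for problems at the Dirac threshold; see \cite{KO}, and \cite{DKMOT} for digraphs.

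\subsection{Organization}
Section~\ref{sec:proof} deduces both theorems from two combinatorial statements about merging cycles, Propositions~\ref{prop:good} and~\ref{prop:bad}. These are proved in Section~\ref{sec:merging}.

\section{Proof of Theorems \ref{thm:mixing} and \ref{thm:counting}}\label{sec:proof}

\subsection{Preliminaries}
Except in Section~\ref{sec:rapid}, $G=(V,E)$ is a Hamiltonian \emph{digraph} on $n$ vertices with minimum degree at least $n/2-c$. A \emph{cover} is a permutation $\sigma$ of $V$ with $(v,\sigma(v))\in E$ for every $v$; we identify it with this set of $n$ edges. Let $\Omega$ be the set of covers, and let $\cH\subseteq\Omega$ be the set of Hamilton cycles. A \emph{partial cover} is a set of edges with distinct tails and distinct heads. Thus covers and partial covers are the perfect matchings and the matchings of the bipartite graph $\widehat G$ which has a tail copy and a head copy of each vertex.

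For sets $A,B$ of $n$ edges, put $d(A,B)=|A\setminus B|$. This is a metric, and a ball of radius $D$ contains at most $n^{3D}$ sets. For $S\subseteq\Omega$ and $f:S\to\R$, define
\[
\cE_D(f;S)=\sum_{x,y\in S\,:\,d(x,y)\leq D}(f(x)-f(y))^2 .
\]
Note that $\cE_n(f;S)$ is $2|S|^2$ times the variance of $f$ under the uniform distribution on $S$. Both theorems will follow from the next statement.

\begin{proposition}\label{prop:main}
There is an absolute constant $K$ such that $|\Omega|\leq n^{Kc}|\cH|$ and, for every $f:\cH\to\R$,
\begin{equation}\label{eq:poincare}
\cE_n(f;\cH)\leq n^{Kc}\,|\cH|\,\cE_{Kc}(f;\cH).
\end{equation}
\end{proposition}

Fix absolute constants
\[
0<\kappa\ll\zeta\ll\beta\ll\gamma\ll\eta\ll\alpha=10^{-3},
\]
each sufficiently small in terms of those to its right. If $c>\kappa n$, then Proposition~\ref{prop:main} is trivial for $K\geq1/\kappa$. In proving it we therefore assume that $1\leq c\leq\kappa n$; in particular, $n$ is large. Implicit constants in the proof do not depend on $\kappa$, so any quantity which is $O(c)$ is less than $\zeta n$.

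A cycle is \emph{short} if it has at most $\beta n$ vertices, and \emph{long} otherwise. Let $s(\sigma)$ be the number of short cycles of a cover $\sigma$. A cycle of $\sigma$ which is not a cycle of $\rho$ contains an edge of $\sigma\setminus\rho$. Hence $|s(\sigma)-s(\rho)|\leq d(\sigma,\rho)$, and the same is true of the total number of cycles.

\subsection{Constructing a flow}\label{sec:flow}
We first join every pair of covers by a path in $\Omega$ with steps of size $O(c)$, and then push these paths into $\cH$. For the second stage, call $\sigma$ \emph{good} if $s(\sigma)<1000c$ and \emph{bad} otherwise. A good cover will be replaced by a nearby Hamilton cycle, and a bad cover will be made good by a sequence of random merges. The first stage rests on the following bound for augmenting paths.

\begin{claim}\label{claim:augment}
For every partial cover $M$ with $n-1$ edges, some cover contains all but at most $3c$ edges of $M$.
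\end{claim}
\begin{proof}
Since $\Omega\neq\emptyset$, there is an $M$-augmenting path in $\widehat G$. Take a shortest one. Let its edges outside $M$ be $(u_0,v_1),\dots,(u_t,v_{t+1})$, so that $(u_i,v_i)\in M$ for $1\leq i\leq t$. Suppose $t\geq2$. By minimality, $(u_0,v_{t+1})\notin E$ and the three sets
\[
\{(u,v)\in M:(u_0,v)\in E\},\qquad \{(u,v)\in M:(u,v_{t+1})\in E\},\qquad\{(u_i,v_i):1<i<t\}
\]
are disjoint. The first two have size at least $n/2-c$, so $n-2c+t-2\leq n-1$. Thus $t\leq2c+1\leq 3c$.
\end{proof}

\paragraph{\bf Paths between covers}
Fix an order on the vertices of $\widehat G$. For $x,y\in\Omega$, the set $x\oplus y$ is a disjoint union of alternating cycles in $\widehat G$. Order these by their least vertices, and traverse each from its least vertex, beginning with the edge in $x$. This lists $x\oplus y$ as $e_1,\dots,e_{2t}$ with $t\leq n$. For $0\leq i\leq t$, let
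\[
A_i=x\oplus\{e_1,\dots,e_{2i}\},\qquad B_i=y\oplus\{e_1,\dots,e_{2i}\}.
\]
Both sets have $n$ edges, and both are covers unless some cycle is only partly traversed. In that case, $A_i$ becomes a partial cover on deleting $e_{2i}$, and $B_i$ becomes one on deleting the first edge of that cycle. By Claim~\ref{claim:augment}, we may fix covers $z_i,z_i'$ with $d(A_i,z_i)\leq 4c$ and $d(B_i,z_i')\leq4c$, taking $z_0=x$ and $z_t=y$. Our path from $x$ to $y$ is $z_0,\dots,z_t$. It satisfies $d(z_{i-1},z_i)\leq8c+1\leq9c$.

\medskip
\paragraph{\bf Good covers}
These are handled by a single short repair.

\begin{proposition}\label{prop:good}
Every good cover is within distance $O(c)$ of a Hamilton cycle.
\end{proposition}

For each good $\sigma$, fix a nearest Hamilton cycle $\Phi(\sigma)$. Every $x\in\cH$ is good and has $\Phi(x)=x$.

\medskip
\paragraph{\bf Bad covers}
These may be at distance linear in $n$ from $\cH$. The next proposition removes a short cycle in such a way that no cover receives too much mass and nearby covers remain nearby.

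\begin{proposition}\label{prop:bad}
There is a function $\mu:\Omega\times\Omega\to\R_{\geq0}$ with the following properties.
\begin{enumerate}[(i)]
\item If $\mu(\sigma,\rho)>0$, then $\sigma$ is bad, $d(\sigma,\rho)\leq10$, and $s(\rho)<s(\sigma)$.
\item For every $\rho\in\Omega$, we have $\sum_{\sigma}s(\sigma)\mu(\sigma,\rho)=O(\log n)$.
\item If $\sigma,\sigma'$ are bad and $d(\sigma,\sigma')\leq20c$, then there is a random pair of covers $(\rho,\rho')$ with $d(\rho,\rho')=d(\sigma,\sigma')$ such that the laws of $\rho$ and $\rho'$ are pointwise at most $\mu(\sigma,\cdot)$ and $\mu(\sigma',\cdot)$, respectively.
\end{enumerate}
\end{proposition}

For each bad $\sigma$, use (iii) with $\sigma'=\sigma$ to fix a random cover $\sigma^\downarrow$ whose law is at most $\mu(\sigma,\cdot)$. It is convenient to describe the transfer of the flow in dual form, by extending functions from $\cH$ to $\Omega$. Given $f:\cH\to\R$, define $g:\Omega\to\R$ by recursion on $s(\sigma)$:
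\[
g(\sigma)=\begin{cases}f(\Phi(\sigma))&\text{if $\sigma$ is good},\\ \E\, g(\sigma^\downarrow)&\text{if $\sigma$ is bad}.\end{cases}
\]
Then $g$ agrees with $f$ on $\cH$.

\subsection{Flow encoding}
We now prove Proposition~\ref{prop:main} by bounding the cost of the paths and the cost of the merges separately.

\medskip
\paragraph{\bf Cost of the paths}
Fix $z\in\Omega$ and consider the triples $(x,y,i)$ with $z_i=z$. Following \cite{JS}, encode such a triple by the complementary cover $z_i'$. Given $z$ and $z_i'$, there are $n^{O(c)}$ possibilities for $(A_i,B_i,i)$. These data determine $x\cap y=A_i\cap B_i$ and $x\oplus y=A_i\oplus B_i$, and hence also which cycles have been traversed. The cover $x$ agrees with $B_i$ on the finished cycles and with $A_i$ on the untouched ones, and there are two possibilities on a partly traversed cycle. So there are at most $n^{O(c)}|\Omega|$ triples. Applying the Cauchy--Schwarz inequality along each path gives
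\begin{equation}\label{eq:covers}
\cE_n(g;\Omega)\leq n^{O(c)}\,|\Omega|\,\cE_{9c}(g;\Omega).
\end{equation}

\paragraph{\bf Cost of the merges}
To control the increments of $g$, define $W:\Omega\to\R_{\geq0}$ recursively by
\[
W(\sigma)^2=\begin{cases}\max\{(g(\sigma)-g(\sigma'))^2:\sigma'\in\Omega,\ d(\sigma,\sigma')\leq20c\}&\text{if $\sigma$ is good},\\[2pt] 9\sum_\rho\mu(\sigma,\rho)W(\rho)^2&\text{if $\sigma$ is bad}.\end{cases}
\]
The following induction is modeled on Newman's diamond lemma \cite{Newman}.

\begin{claim}\label{claim:diamond}
If $d(\sigma,\sigma')\leq20c$, then $|g(\sigma)-g(\sigma')|\leq W(\sigma)+W(\sigma')$.
\end{claim}
\begin{proof}
We induct on $\max\{s(\sigma),s(\sigma')\}$. If either cover is good, the claim holds by definition. Otherwise, take $(\rho,\rho')$ from Proposition~\ref{prop:bad}(iii), independently of $\sigma^\downarrow$ and $(\sigma')^\downarrow$. In the sequence
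\[
\sigma^\downarrow,\quad\rho,\quad\rho',\quad(\sigma')^\downarrow,
\]
the consecutive distances are at most $20$, $20c$, and $20$, and every term has fewer than $\max\{s(\sigma),s(\sigma')\}$ short cycles. By the induction hypothesis,
\[
|g(\sigma)-g(\sigma')|\leq\E\,|g(\sigma^\downarrow)-g((\sigma')^\downarrow)|\leq\E\big[W(\sigma^\downarrow)+2W(\rho)+2W(\rho')+W((\sigma')^\downarrow)\big].
\]
The laws of $\sigma^\downarrow$ and $\rho$ are at most $\mu(\sigma,\cdot)$. By Jensen's inequality, $\E W(\sigma^\downarrow)$ and $\E W(\rho)$ are therefore each at most $W(\sigma)/3$. The same holds for $\sigma'$, and the claim follows.
\end{proof}

\begin{claim}\label{claim:sum}
Suppose that $\psi:\Omega\to\R_{\geq0}$ satisfies $\psi(\sigma)\leq9\sum_\rho\mu(\sigma,\rho)\psi(\rho)$ for every bad $\sigma$. Then
\[
\sum_{\sigma\in\Omega}\psi(\sigma)\leq n^{O(1)}\sum_{\sigma\ \mathrm{good}}\psi(\sigma).
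\]
\end{claim}
\begin{proof}
Let $S_j=\sum_{s(\sigma)=j}\psi(\sigma)$. For $j\geq1000c$, parts (i) and (ii) of Proposition~\ref{prop:bad} give
\[
S_j\leq9\sum_{\rho\,:\,j-10\leq s(\rho)<j}\psi(\rho)\sum_{\sigma\,:\,s(\sigma)=j}\mu(\sigma,\rho)\leq\frac{\lambda}{j}\max_{i<j}S_i
\]
for some $\lambda=O(\log n)$. Hence every $S_j$ is at most $\max_{i<1000c}S_i$ times $\prod_{1\leq i\leq\lambda}(\lambda/i)\leq e^\lambda=n^{O(1)}$. Now sum over $j\leq n$.
\end{proof}

\paragraph{\bf Bounding the total cost}
Proposition~\ref{prop:bad}(iii) implies that $\sum_\rho\mu(\sigma,\rho)\geq1$ for bad $\sigma$, so Claim~\ref{claim:sum} applies to $\psi\equiv1$. By Proposition~\ref{prop:good}, there are at most $n^{O(c)}|\cH|$ good covers. Therefore
\begin{equation}\label{eq:ratio}
|\Omega|\leq n^{O(c)}|\cH|.
\end{equation}

Next, let $\sigma$ be good and $d(\sigma,\sigma')\leq20c$. Then $s(\sigma')<1020c$, so the recursion defining $g(\sigma')$ reaches a good cover after at most $20c$ steps, each of size at most $10$. By Proposition~\ref{prop:good}, there is $D=O(c)$ such that $g(\sigma)$ and $g(\sigma')$ are both convex combinations of values $f(x)$ with $x\in\cH$ and $d(\sigma,x)\leq D$. Thus $W(\sigma)\leq|f(x)-f(y)|$ for some $x,y\in\cH$ within distance $D$ of $\sigma$. A given pair $(x,y)$ arises from at most $n^{3D}$ covers $\sigma$, so Claim~\ref{claim:sum} with $\psi=W^2$ yields
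\[
\sum_{\sigma\in\Omega}W(\sigma)^2\leq n^{O(c)}\cE_{2D}(f;\cH).
\]
Combining this with \eqref{eq:covers}, Claim~\ref{claim:diamond}, and \eqref{eq:ratio}, we obtain
\[
\cE_n(f;\cH)\leq\cE_n(g;\Omega)\leq n^{O(c)}|\Omega|\sum_{\sigma\in\Omega}W(\sigma)^2\leq n^{O(c)}|\cH|\,\cE_{2D}(f;\cH).
\]
Together with \eqref{eq:ratio}, this proves Proposition~\ref{prop:main}.

\subsection{Rapid mixing and approximate counting}\label{sec:rapid}
If $G$ is undirected, replace each edge by two opposite edges. Each Hamilton cycle then has exactly two orientations, and forgetting orientations does not increase distances. Applying \eqref{eq:poincare} to functions which ignore the orientation shows that it holds for undirected graphs as well, with an extra factor of $2$.

\begin{proof}[Proof of Theorem~\ref{thm:mixing}]
The $k$-switch walk moves between any two Hamilton cycles at distance at most $k$ with probability at least $\theta=1/(2kn^{4k})$. Its Dirichlet form is therefore at least $\theta\,\cE_k(f;\cH)/(2|\cH|)$, while the variance of $f$ is $\cE_n(f;\cH)/(2|\cH|^2)$. For $k\geq Kc$, \eqref{eq:poincare} shows that the spectral gap is at least $\theta n^{-Kc}/2=n^{-O(k)}$. The $\eps$-mixing time of a lazy symmetric chain on $\cH$ is at most $\lceil\mathrm{gap}^{-1}\log(|\cH|/\eps)\rceil$ (see \cite{LP}), and $|\cH|\leq n^n$. This proves the first assertion.

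For the second, we use the strong irreducibility theorem of \cite[Theorem~3.1]{KPS}: in a graph of minimum degree at least $n/2+7$, any two Hamilton cycles $x,y$ are joined by a sequence of steps of the $10$-switch walk whose length is bounded in terms of $|x\oplus y|$ alone. Fix such a sequence for each pair with $d(x,y)\leq K$. The sequences have length $O(1)$, so each step is used by $n^{O(1)}$ pairs. By Cauchy--Schwarz, $\cE_K(f;\cH)\leq n^{O(1)}\cE_{10}(f;\cH)$, and we conclude as before with $c=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counting}]
It suffices to treat digraphs. If $\widehat G$ has no perfect matching, output $0$. Otherwise, we use the algorithms of Jerrum, Sinclair, and Vigoda \cite{JSV} for perfect matchings of bipartite graphs. They provide an FPRAS for $|\Omega|$, and sample from $\Omega$ within total variation distance $\xi$ of uniform in time $\operatorname{poly}(n,\log(1/\xi))$. By Proposition~\ref{prop:main}, the ratio $|\cH|/|\Omega|$ is either $0$ or at least $n^{-Kc}$. Take $\xi=\eps n^{-Kc}/10$ and draw $O(n^{Kc}\eps^{-2})$ samples. By Chebyshev's inequality, the fraction of samples which are Hamilton cycles is within a factor $1\pm\eps/3$ of this ratio with probability at least $7/8$. Multiply it by an estimate of $|\Omega|$ with the same accuracy and confidence.
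\end{proof}

\section{Merging cycles}\label{sec:merging}

\subsection{Many short augmenting paths}
Claim~\ref{claim:augment} provides one short augmenting path. To spread out the merges, we need many. We show that they exist unless $G$ consists essentially of two dense blocks and the cover rarely crosses between them.

Call $G$ \emph{extremal} if there are sets $A,B\subseteq V$, not necessarily disjoint, of size at least $n/2-c$ with fewer than $\gamma n^2$ edges from $A$ to $B$.

\begin{claim}\label{claim:structure}
If $G$ is extremal, there are partitions $V=L_1\cup L_2=R_1\cup R_2$ and a set $T\subseteq V$ such that:
\begin{enumerate}[(a)]
\item $|T|\leq\eta n$, and each $L_i$ and $R_i$ has size within $\eta n$ of $n/2$.
\item Each $v\in L_i$ has at least $\alpha n$ out-neighbors in $R_i$, and each $v\in R_i$ has at least $\alpha n$ in-neighbors in $L_i$. If $v\notin T$, these neighborhoods miss at most $\eta n$ vertices of $R_i$ and of $L_i$, respectively.
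\item The imbalance $b=|L_1|-|R_1|$ is nonnegative. If $b\geq20c$, then for every set $Y$ of at most $7b$ vertices, at least $bn/10$ edges from $L_1$ to $R_2$ have no endpoint in $Y$.
\end{enumerate}
\end{claim}
\begin{proof}
Shrink $A$ and $B$ to size $\lceil n/2-c\rceil$, and begin with $L_1=A$ and $R_2=B$. Since $|R_1|,|L_2|\leq n/2+c$, the degree condition shows that each of $L_1\times R_1$ and $L_2\times R_2$ contains at most $2cn+\gamma n^2\leq2\gamma n^2$ non-edges. Let $T$ consist of the vertices which occur in more than $\sqrt\gamma n$ of these non-edges, so that $|T|\leq8\sqrt\gamma n$.

Simultaneously move each $v\in L_i$ with fewer than $n/5$ out-neighbors in $R_i$ to $L_{3-i}$, and each $v\in R_i$ with fewer than $n/5$ in-neighbors in $L_i$ to $R_{3-i}$. Such a vertex lies in $T$, and had at least $n/5$ of the relevant neighbors in the other part. Now $|b|\leq17\sqrt\gamma n$, and by exchanging the indices $1$ and $2$ we may assume that $b\geq0$.

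While $b>0$, perform one of the following operations if possible: move a vertex of $L_1$ with more than $2\alpha n$ out-neighbors in $R_2$ to $L_2$, or move a vertex of $R_2$ with more than $2\alpha n$ in-neighbors in $L_1$ to $R_1$. Add each moved vertex to $T$. Every operation lowers $b$ by one. At the end, $|T|\leq25\sqrt\gamma n$ and only vertices of $T$ have ever moved, which gives (a) and (b).

Suppose finally that $b\geq20c$. Since $|R_1|+|L_2|=n-b$, one of these two sets has size at most $(n-b)/2$. Hence either every vertex of $L_1$ has at least $b/2-c$ out-neighbors in $R_2$, or every vertex of $R_2$ has at least $b/2-c$ in-neighbors in $L_1$. Either way, there are at least $bn/5$ edges from $L_1$ to $R_2$. As no further operation is possible, at most $4\alpha n|Y|\leq bn/10$ of them meet $Y$.
\end{proof}

When $G$ is extremal, we fix these sets. An edge from $L_i$ to $R_j$ has \emph{type $ij$}; it is \emph{internal} if $i=j$ and \emph{crossing} otherwise. The \emph{surplus} of a set of edges is its number of edges of type $12$ minus its number of type $21$. Counting tails in $L_1$ and heads in $R_1$ shows that every cover has surplus $b$. Let $\chi(\sigma)$ be the number of crossing edges of $\sigma$, and let
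\[
U_i(\sigma)=\{w\in L_i\setminus T:\sigma(w)\in R_i\setminus T\}.
\]
We say that $\sigma$ is \emph{split} if $G$ is extremal and $\chi(\sigma)\leq8\eta n$.

For any $G$ and any cover $\sigma$, a \emph{link of length $j$ from $u$ to $v$} is a tuple $(w_1,\dots,w_j)$ of vertices, not necessarily distinct, such that
\[
(u,\sigma(w_1)),\ (w_1,\sigma(w_2)),\ \dots,\ (w_j,\sigma(v))\in E.
\]
It describes a $\sigma$-alternating walk in $\widehat G$ from the tail $u$ to the head $\sigma(v)$. We allow $u=v$.

\begin{claim}\label{claim:links}
Let $\sigma\in\Omega$ and $u,v\in V$.
\begin{enumerate}[(a)]
\item If $\sigma$ is not split, then for some $j\in\{2,3\}$ there are at least $\gamma n^j$ links of length $j$ from $u$ to $v$.
\item If $G$ is extremal, $\chi(\sigma)\leq10\eta n$, $u\in L_i$, and $\sigma(v)\in R_i$, then there are at least $\gamma n^2$ links $(w_1,w_2)$ from $u$ to $v$ with $w_1,w_2\in U_i(\sigma)$.
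\end{enumerate}
\end{claim}
\begin{proof}
(a) The sets $A=\{w:(u,\sigma(w))\in E\}$ and $B=\{\sigma(w):(w,\sigma(v))\in E\}$ have size at least $n/2-c$, and links of length $2$ correspond to edges from $A$ to $B$. So we may assume that $G$ is extremal and $\chi(\sigma)>8\eta n$. Choose $i,i'$ such that $A'=(A\cap L_i)\setminus T$ and $B'=(B\cap R_{i'})\setminus T$ have size at least $n/5$. If $i=i'$, every vertex of $A'$ has at least $n/5-\eta n$ out-neighbors in $B'$, and we are done. If $i\neq i'$, then $\sigma$ has at least $3\eta n$ edges $(w_2,\sigma(w_2))$ of type $i'i$, because $b\leq2\eta n$. Given $w_1\in A'$ and $\sigma(w_3)\in B'$, all but $2\eta n$ of these make $(w_1,w_2,w_3)$ a link. This gives at least $\eta n^3/25$ links.

(b) At most $12\eta n$ vertices lie outside $U_1(\sigma)\cup U_2(\sigma)$. By Claim~\ref{claim:structure}(b), at least $\alpha n/2$ vertices $w_1\in U_i(\sigma)$ have $(u,\sigma(w_1))\in E$, and at least $\alpha n/2$ vertices $w_2\in U_i(\sigma)$ have $(w_2,\sigma(v))\in E$. For each such $w_1$, all but $\eta n$ such $w_2$ satisfy $(w_1,\sigma(w_2))\in E$.
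\end{proof}

\subsection{Proof of Proposition \ref{prop:bad}}\label{sec:bad}
To remove a short cycle, we delete one of its edges $(v,\sigma(v))$ and augment along a random link from $v$ to $v$. This can fail if $\sigma$ is split and the deleted edge is crossing, since the surplus is conserved. In that case we either delete a second crossing edge of the opposite type, or insert a new crossing edge of the same type. These three options lead to the following definition.

\begin{definition}
Consider a list of distinct vertices, read as a permutation $\tau$ in cycle notation, of one of the forms
\begin{align*}
\text{(A)}\quad&(v\ w_1\ w_2)\ \text{ or }\ (v\ w_1\ w_2\ w_3),\\
\text{(B)}\quad&(v\ w_1\ w_2\ u\ w_3\ w_4),\\
\text{(C)}\quad&(v\ w_1\ w_2\ p\ q\ w_3\ w_4)(r\ w_5\ w_6).
\end{align*}
The entries $w_i$ are \emph{free}, and the others are \emph{anchors}. We call $\tau$ a \emph{merge} of the cover $\sigma$ if:
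\begin{enumerate}[label=(M\arabic*)]
\item the permutation $\sigma\tau:z\mapsto\sigma(\tau(z))$ is a cover;
\item $v$ lies on a short cycle of $\sigma$ which contains no other entry;
\item for each free entry $w$, no other entry equals $\sigma^j(w)$ with $|j|\leq\beta n$;
\item in forms (B) and (C), $G$ is extremal and the edge of $\sigma$ entering $v$ is crossing; in form (C), also $\sigma(r)=p$.
\end{enumerate}
\end{definition}

The second factor in form (C) prevents the new edge $(p,\sigma(q))$ from closing up a new short cycle.

\begin{claim}\label{claim:progress}
If $\tau$ is a merge of $\sigma$, then $s(\sigma\tau)<s(\sigma)$.
\end{claim}
\begin{proof}
Let $\rho=\sigma\tau$. The cycles containing no entry are the same in $\sigma$ and $\rho$. Let $C$ be a short cycle of $\rho$ containing an entry. Then $C$ contains $w$ or $\sigma(w)$ for some free entry $w$, because $\tau$ maps every anchor other than $p$ to a free entry, while $p=\rho(w_6)$.

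Put $h=\lfloor\beta n\rfloor$. If the $\sigma$-cycle of $w$ were long, then by (M3), both $\sigma^{-h}(w),\dots,w$ and $\sigma(w),\dots,\sigma^{h+1}(w)$ would be paths of $\rho$ on $h+1$ vertices, and $C$ would be long. So this cycle is short. By (M3) again, $\rho$ contains the path from $\sigma(w)$ to $w$ around it, and hence $C$ contains all its vertices. It follows that the short cycles of $\rho$ containing entries are no more numerous than the short cycles of $\sigma$ containing free entries. The $\sigma$-cycle of $v$ is one further short cycle containing an entry.
\end{proof}

\paragraph{\bf Construction of $\mu$}
Let $\tau$ be a merge of $\sigma$, let $\rho=\sigma\tau$, and let $m$ be the length of the $\sigma$-cycle of $v$. Define the \emph{weight} of $(\sigma,\tau)$ to be
\[
\frac1{mn^j}\ \text{ in form (A) with $j$ free entries},\qquad
\frac1{m\chi(\rho)n^4}\ \text{ in form (B)},\qquad
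\frac1{m\chi(\rho)n^7}\ \text{ in form (C)}.
\]
By (M2), the edge of $\sigma$ entering $v$ belongs to $\rho$, so $\chi(\rho)\geq1$ in the last two forms. For bad $\sigma$, let $\mu(\sigma,\rho)$ be $C_0/s(\sigma)$ times the total weight of the merges $\tau$ with $\sigma\tau=\rho$, where $C_0$ is a large constant. For good $\sigma$, put $\mu(\sigma,\rho)=0$. Property (i) follows from Claim~\ref{claim:progress}.

For (ii), fix $\rho$ and $m$. Since $\sigma=\rho\tau^{-1}$, it suffices to count the possible lists $\tau$. By (M2), $\tau^{-1}(v)=\rho^{-m}(v)$, so $v$ determines the last entry of the first factor of $\tau$. This leaves at most $n^j$ lists of form (A) with $j$ free entries. In forms (B) and (C), the vertex $v$ is the head of a crossing edge of $\rho$, so there are at most $\chi(\rho)$ choices for it. In form (C), we also have $w_6=\rho^{-1}(p)$. Hence there are at most $\chi(\rho)n^4$ lists of form (B), and at most $\chi(\rho)n^7$ of form (C). Altogether,
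\[
\sum_\sigma s(\sigma)\mu(\sigma,\rho)\leq C_0\sum_{m=2}^n\frac4m=O(\log n).
\]

\paragraph{\bf Choosing the free entries}
Let $\sigma,\sigma'$ be any covers with $d(\sigma,\sigma')\leq20c$, and let $Z=\{z:\sigma(z)\neq\sigma'(z)\}$. Say that a choice of distinct anchors outside $Z$ is \emph{admissible} if:
\begin{itemize}
\item $v$ lies on a short cycle of $\sigma$ which avoids $Z$ and the other anchors;
\item (M4) holds for $\sigma$, and in form (C), $(p,\sigma(q))\in E$;
\item for each run of $j$ free entries, $\sigma$ has at least $\gamma n^j$ links of length $j$ from the anchor before the run to the anchor cyclically after it.
\end{itemize}
Given admissible anchors, fill each of the at most three runs with an independent uniformly random link. The $t\leq6$ free entries then take any given value in $V^t$ with probability at most $\gamma^{-3}n^{-t}$. Consider the event that some free entry lies in $Z$, or that (M3) fails for $\sigma$ or for $\sigma'$; this includes the event that two entries coincide. Its probability is at most
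\[
\gamma^{-3}\cdot6\cdot\frac{20c+18(2\beta n+1)}{n}\leq\frac12 .
\]
Condition on its complement. Then $\sigma\tau$ is a cover by the definition of a link, and (M3) keeps the free entries off the cycle of $v$. Since $\sigma$ and $\sigma'$ agree on that cycle and on all entries, $\tau$ is a merge of both covers, with the same value of $m$. After conditioning, each value of the free entries has probability $O(n^{-t})$.

\medskip
\paragraph{\bf Choosing the anchors}
We now prove (iii). Suppose that $\sigma$ and $\sigma'$ are bad, and write $s=s(\sigma)\geq1000c$. Call a short cycle of $\sigma$ \emph{heavy} if $\sigma$ is split and more than two thirds of the edges of the cycle are crossing. Call it \emph{light} otherwise.

\medskip
{\bf Case I:} At least $s/2$ short cycles are light. Choose uniformly a light cycle avoiding $Z$; there are at least $s/3$ of these. Let $m$ be its length. If $\sigma$ is not split, choose $v$ uniformly on the cycle. If $\sigma$ is split, choose $v$ uniformly among the at least $m/3$ vertices of the cycle whose outgoing edge is internal. By Claim~\ref{claim:links}, $v$ is admissible for form (A) with some number $j\in\{2,3\}$ of free entries. Each resulting merge has probability $O(1/(smn^j))$.

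\medskip
{\bf Case II:} More than $s/2$ short cycles are heavy. Then $\sigma$ is split. A heavy cycle has at least two crossing edges, so $\chi:=\chi(\sigma)\geq s\geq1000c$. The heavy cycles have total length at most $3\chi/2$, so at most $15$ of them are longer than $\chi/10$. Choose uniformly a heavy cycle $C$ which has length $m\leq\chi/10$ and avoids $Z$; there are at least $s/2-15-20c\geq s/3$ choices. Then choose $v$ uniformly among the at least $m/3$ vertices of $C$ at which both edges of $C$ are crossing. Let $ij$ be the type of $(v,\sigma(v))$.

Suppose first that $\sigma$ has at least $\chi/3$ edges of type $ji$. Choose $u$ uniformly among their tails outside $Z$ and $C$. There are at least $\chi/3-20c-\chi/10\geq\chi/5$ choices. Claim~\ref{claim:links}(b) supplies the links from $v$ to $u$ and from $u$ to $v$, so these anchors are admissible for form (B). Each resulting merge has probability $O(1/(sm\chi n^4))$.

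Otherwise, since $b\geq0$, we must have $ij=12$ and $b>\chi/3\geq20c$. Let $Y$ consist of the endpoints of the crossing edges of $\sigma$, the vertices of $C$, and $Z\cup\sigma(Z)$. Then $|Y|\leq2\chi+\chi/10+40c\leq7b$. By Claim~\ref{claim:structure}(c), at least $\chi n/30$ edges of type $12$ avoid $Y$. Choose one uniformly, write it as $(p,\sigma(q))$, and put $r=\sigma^{-1}(p)$. By the choice of $Y$, the vertices $p,q,r$ lie outside $Z$ and $C$, and the edges of $\sigma$ leaving them are internal. Those leaving $p$ and $q$ have types $11$ and $22$ respectively, so $p\neq q$. Also $r\notin\{p,q\}$, since $G$ has no loops. Claim~\ref{claim:links}(b) supplies the links from $v$ to $p$, from $q$ to $v$, and from $r$ to $r$. So these anchors are admissible for form (C), and each resulting merge has probability $O(1/(sm\chi n^7))$.

\medskip
Finally, $s(\sigma')\leq s+20c\leq2s$, and in Case II both $\chi(\sigma\tau)$ and $\chi(\sigma'\tau)$ are at most $\chi+20c+10\leq2\chi$. Thus, if $C_0$ is large enough, the probability of each $\tau$ is at most $C_0/s(\sigma)$ times the weight of $(\sigma,\tau)$, and also at most $C_0/s(\sigma')$ times the weight of $(\sigma',\tau)$. Since $d(\sigma\tau,\sigma'\tau)=d(\sigma,\sigma')$, the pair $(\rho,\rho')=(\sigma\tau,\sigma'\tau)$ satisfies (iii).\qed

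\subsection{Proof of Proposition \ref{prop:good}}
Let $\sigma$ be good, so that it has at most $1000c+1/\beta=O(c)$ cycles. When links are plentiful, we join the cycles directly. Otherwise, we first correct the crossing edges and then work inside the two blocks.

\medskip
\paragraph{\bf Covers far from being split}
Suppose that $G$ is not extremal, or that $\chi(\sigma)>9\eta n$. We will change only $O(c)$ edges, so none of the covers we encounter is split. By Claim~\ref{claim:links}(a), any vertex on a short cycle is admissible for form (A), with $\sigma'=\sigma$. Hence a merge exists whenever there is a short cycle, and after at most $1000c$ merges, all cycles are long. There are now at most $1/\beta$ cycles. It therefore suffices to show that if the current cover, still denoted $\sigma$, has distinct cycles $C$ and $C'$, then two or more of its cycles can be joined into one by changing at most $16$ edges.

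For $u\in C$ and $u'\in C'$, concatenate $u$, a link from $u$ to $u'$, the vertex $u'$, and a link from $u'$ to $u$. Taking the most common pair of link lengths, we obtain $\ell\leq8$ and at least $\beta^2\gamma^2n^\ell/4$ tuples $(u_1,\dots,u_\ell)$ which meet both $C$ and $C'$ and satisfy
\[
(u_i,\sigma(u_{i+1}))\in E\qquad\text{for all }i\in\mathbb Z/\ell\mathbb Z.
\]
Cut the cycles of $\sigma$ into intervals with between $\zeta n$ and $3\zeta n$ vertices. At most $84\zeta n^\ell$ tuples have two entries in one interval. So there are distinct intervals $I_1,\dots,I_\ell$ whose product contains at least $\zeta^9n^\ell$ of our tuples.

A theorem of Erd\H{o}s \cite{Erdos} states that for fixed $\ell$ and $\delta>0$ and all large $n$, every subset of $[n]^\ell$ of size at least $\delta n^\ell$ contains a product of $\ell$ two-element sets. We obtain pairs $P_i=\{a_i,a_i'\}\subseteq I_i$, with $a_i$ preceding $a_i'$, such that all edges from $P_i$ to $\sigma(P_{i+1})$ are present.

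Delete the $2\ell$ edges of $\sigma$ leaving $\bigcup_iP_i$. This breaks the affected cycles, among them $C$ and $C'$, into $2\ell$ paths. Represent a path which starts in $\sigma(P_i)$ and ends in $P_j$ by an arc from $i$ to $j+1$. In the resulting multidigraph on $\mathbb Z/\ell\mathbb Z$, all in-degrees and out-degrees equal $2$. It is connected, because the path from $\sigma(a_i)$ to $a_i'$ gives an arc from $i$ to $i+1$. Hence it has an Euler tour. If two arcs are consecutive in the tour, then for some $j$ the first path ends in $P_j$ and the second starts in $\sigma(P_{j+1})$, so an edge of $G$ joins them. The tour thus combines the $2\ell$ paths into a single cycle.

\medskip
\paragraph{\bf Choosing the crossing edges}
From now on, $G$ is extremal and $\chi(\sigma)\leq9\eta n$. A \emph{linear forest} is the edge set of a union of vertex-disjoint directed paths. A \emph{frame} is a linear forest $X$ of crossing edges which has surplus $b$, and for which some component of $(V,X)$, possibly a single vertex, starts in $R_i$ and ends in $L_{3-i}$ for some $i$. We show that there is a frame which differs in $O(c)$ edges from the set of crossing edges of $\sigma$.

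Call a linear forest of crossing edges \emph{rich} if it has at least $b+3$ edges of type $12$ and at least $3$ of type $21$. A rich forest with surplus $b'$ can be turned into a frame by deleting at most $|b-b'|+4$ edges, as follows. If $L_1\neq R_1$, pick a vertex in $L_1\oplus R_1$ and delete the edges at it. If $L_1=R_1$, pick an edge $e$ of the forest and delete the edges adjacent to it. In either case, we have created a component of the required kind by deleting at most two edges. Now delete edges of one type until the surplus is $b$. At least one edge of each type survives, so in the second case we can keep $e$.

Let $X_0$ be obtained from the crossing edges of $\sigma$ by deleting one edge from each cycle that they form. This deletes $O(c)$ edges and leaves a linear forest whose surplus is within $O(c)$ of $b$. If $X_0$ is rich, we are done. If not, it has $O(c)$ edges of type $21$, and its number of edges of type $12$ is within $O(c)$ of $b$. There are two cases.

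\medskip
{\bf Case I:} $b\geq20c$. Pick $z\in L_1\setminus R_1$, and delete from $X_0$ the edges at $z$ and all edges of type $21$. If more than $b$ edges remain, delete the excess. While there are fewer than $b$, use Claim~\ref{claim:structure}(c) to add an edge of type $12$ which avoids $z$ and the endpoints of the current edges. After $O(c)$ changes we have a frame, in which $z$ is the required component.

\medskip
{\bf Case II:} $b<20c$. Then $\chi(\sigma)=O(c)$, so any frame with $O(c)$ edges will do. Let $x$ be a Hamilton cycle of $G$. If $x$ has at least three edges of type $21$, then it contains a rich forest with $b+6$ edges, and hence a frame with $O(c)$ edges. Otherwise $\chi(x)\leq b+4$, so $x$ has edges of both types $11$ and $22$. Somewhere along $x$, an edge of type $11$ is followed by a possibly trivial path of crossing edges and then by an edge of type $22$. This path starts in $R_1$ and ends in $L_2$, so the crossing edges of $x$ form a frame.

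\medskip
\paragraph{\bf Completing the frame to a cover}
Let $X$ be the frame just found. Let $M$ consist of $X$ and those internal edges of $\sigma$ which have neither the same tail nor the same head as an edge of $X$. This is a partial cover with $|M\oplus\sigma|=O(c)$. Since its surplus is $b$, for each $i$ the number of vertices of $L_i$ with no outgoing edge equals the number of vertices of $R_i$ with no incoming edge. Pair these up, and consider the $O(c)$ pairs $(u,\sigma(v))\in L_i\times R_i$ in turn. Among the $\gamma n^2$ links from $u$ to $v$ which Claim~\ref{claim:links}(b) gives for $\sigma$, all but $O(cn)$ have $w_1\neq w_2$ and have both $(w_1,\sigma(w_1))$ and $(w_2,\sigma(w_2))$ still in $M$. For one such link, replace these two edges by the three internal edges
\[
(u,\sigma(w_1)),\qquad(w_1,\sigma(w_2)),\qquad(w_2,\sigma(v)).
\]
We end with a cover $\rho$ whose set of crossing edges is $X$, and $d(\sigma,\rho)=O(c)$. In particular, $\rho$ has $O(c)$ cycles and $\chi(\rho)\leq10\eta n$.

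\medskip
\paragraph{\bf Joining the cycles}
It remains to show that if such a cover $\rho$ has more than one cycle, then we can lower the number of cycles by changing at most five edges, while keeping $X$ as the set of crossing edges. Since $X$ is a frame, every cycle of $\rho$ has an internal edge, and some cycle has internal edges of both types. So for some $i$, at least two cycles contain edges of type $ii$.

Let $U=U_i(\rho)$, and note that $|U|\geq n/2-13\eta n$. Join distinct $u,w\in U$ if both $(u,\rho(w))$ and $(w,\rho(u))$ are edges of $G$. By Claim~\ref{claim:structure}(b), each vertex is joined to all but at most $2\eta n$ others, so this graph is connected. If $U$ meets more than one cycle, then some joined pair $u,w$ lies on different cycles. Passing to $\rho\circ(u\ w)$ joins these two cycles, and exchanges only edges of type $ii$.

Otherwise, $U$ lies on a single cycle $C$, and another cycle $C'$ contains an edge $(v,\rho(v))$ of type $ii$. By Claim~\ref{claim:links}(b), $\rho$ has a link $(w_1,w_2)\in U^2$ from $v$ to $v$ in which $w_2$ is neither $w_1$ nor the first vertex $w_1^+$ of $U$ after $w_1$ on $C$; these conditions exclude at most $2n$ links. Put $\rho^*=\rho\circ(v\ w_1\ w_2)$, which again exchanges only edges of type $ii$. In $\rho^*$, the cycles $C$ and $C'$ are replaced by the two cycles
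\[
\rho(v),\dots,v,\rho(w_1),\dots,w_2\qquad\text{and}\qquad\rho(w_2),\dots,w_1 .
\]
The first contains $w_1^+$ and the second contains $w_1$, and both of these vertices lie in $U_i(\rho^*)$. So $\rho^*$ has the same number of cycles as $\rho$, and the previous paragraph applies to it. Repeating this $O(c)$ times produces a Hamilton cycle within distance $O(c)$ of $\sigma$.\qed

\begin{thebibliography}{99}

\bibitem{AK} G.~Amanatidis and P.~Kleer, \emph{Rapid mixing of the switch Markov chain for strongly stable degree sequences and 2-class joint degree matrices}, SODA 2019; arXiv:1803.01338.

\bibitem{CK1} B.~Cuckler and J.~Kahn, \emph{Hamiltonian cycles in Dirac graphs}, Combinatorica \textbf{29} (2009).

\bibitem{CK2} B.~Cuckler and J.~Kahn, \emph{Entropy bounds for perfect matchings and Hamiltonian cycles}, Combinatorica \textbf{29} (2009).

\bibitem{DHK} E.~Dahlhaus, P.~Hajnal, and M.~Karpinski, \emph{On the parallel complexity of Hamiltonian cycle and matching problem on dense graphs}, J. Algorithms \textbf{15} (1993).

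\bibitem{DKMOT} L.~DeBiasio, D.~K\"uhn, T.~Molla, D.~Osthus, and A.~Taylor, \emph{Arbitrary orientations of Hamilton cycles in digraphs}, SIAM J. Discrete Math. \textbf{29} (2015).

\bibitem{Dirac} G.~A. Dirac, \emph{Some theorems on abstract graphs}, Proc. London Math. Soc. (3) \textbf{2} (1952).

\bibitem{DFJ} M.~Dyer, A.~Frieze, and M.~Jerrum, \emph{Approximately counting Hamilton paths and cycles in dense graphs}, SIAM J. Comput. \textbf{27} (1998).

\bibitem{Erdos} P.~Erd\H{o}s, \emph{On extremal problems of graphs and generalized graphs}, Israel J. Math. \textbf{2} (1964).

\bibitem{FGMS} T.~Feder, A.~Guetz, M.~Mihail, and A.~Saberi, \emph{A local switch Markov chain on given degree graphs with application in connectivity of peer-to-peer networks}, FOCS 2006.

\bibitem{JM} V.~Jain and C.~Mizgerd, \emph{Rapid mixing of the down-up walk on matchings of a fixed size}, arXiv preprint, August 2024.

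\bibitem{JKN} B.~M.~P. Jansen, L.~Kozma, and J.~Nederlof, \emph{Hamiltonicity below Dirac's condition}, arXiv:1902.01745.

\bibitem{JS} M.~Jerrum and A.~Sinclair, \emph{Approximating the permanent}, SIAM J. Comput. \textbf{18} (1989).

\bibitem{JSV} M.~Jerrum, A.~Sinclair, and E.~Vigoda, \emph{A polynomial-time approximation algorithm for the permanent of a matrix with nonnegative entries}, J. ACM \textbf{51} (2004).

\bibitem{KL} R.~J. Kang and C.~Legrand-Duchesne, \emph{Dirac's theorem and the switch geometry of perfect matchings}, arXiv:2604.17911.

\bibitem{KPS} P.~Kleer, V.~Patel, and F.~Stroh, \emph{Switch-based Markov chains for sampling Hamiltonian cycles in dense graphs}, Electron. J. Combin. \textbf{27} (2020); numbering as in arXiv:2011.09726.

\bibitem{KO} D.~K\"uhn and D.~Osthus, \emph{Hamilton cycles in graphs and hypergraphs: an extremal perspective}, Proceedings of the ICM 2014; arXiv:1402.4268.

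\bibitem{LP} D.~A. Levin and Y.~Peres, \emph{Markov chains and mixing times}, second ed., American Mathematical Society, 2017.

\bibitem{LM} C.~Liu and B.~Meng, \emph{A simplified proof of the FPRAS for counting perfect matchings}, arXiv:2610.26803.

\bibitem{Newman} M.~H.~A. Newman, \emph{On theories with a combinatorial definition of ``equivalence''}, Ann. of Math. \textbf{43} (1942).

\bibitem{OpenAI} OpenAI, \emph{A fully polynomial randomized approximation scheme for perfect matchings in general graphs}, preprint, September 2026, \url{https://github.com/openai/math}.

\end{thebibliography}

\end{document}
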